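\documentclass[prb,onecolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\zb}{\bar z}
\newcommand{\Ut}{\tilde U}

\begin{document}
\title{Critical Theory of O($N$) Spin-Ice at Two Loops and in Three Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the transition from the Coulomb phase to staggered order in O($N$) spin-ice, which for $N>1$ has so far been treated at one loop near four dimensions. We obtain three results. $\mathbf{1}$, The renormalization group equations of the isotropic theory are derived at two loops for every $N$. After correcting the existing one-loop equations, we find that the stable fixed point exists for $N>N_c=61.31-80.02\,\epsilon+O(\epsilon^2)$, where $\epsilon=4-d$. $\mathbf{2}$, The exponents $\eta$ and $\nu$ are found in closed form at order $1/N$ for all $2<d<4$. In three dimensions $\eta=416/(45\pi^2N)$ and $1/\nu=1+42016/(1215\pi^2N)$. $\mathbf{3}$, The cubic anisotropy of the dispersion, which is marginal both at one loop and at $N=\infty$, is shown to be irrelevant. This holds for all $N>N_c$ at small $\epsilon$, and at large $N$ in three dimensions, where its exponent is $153952/(25515\pi^2N)$. The two expansions agree in their common range.
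\end{abstract}
\maketitle

\section{I, Introduction}

A local conservation law can give a disordered magnet power-law correlations. In dimer models and in frustrated magnets obeying an ice rule, the coarse-grained degrees of freedom form a divergence-free field, and the resulting state is known as the Coulomb phase \cite{huse,isakov,henley}. The conservation law still holds when the system orders, and it changes the universality class of the transition \cite{pickles,xu0,xu}.

In the O($N$) spin-ice model of Xu \cite{xu0,xu}, each link of the cubic lattice carries a unit vector $S^\alpha_{i,\mu}$, $\alpha=1,\dots,N$, and the six vectors meeting at a site add up to zero. The field $\phi^\alpha_\mu=(-1)^iS^\alpha_{i,\mu}$ then obeys $\nabla_\mu\phi^\alpha_\mu=0$, and staggered spin order is uniform order of $\phi$. With $M_{\mu\nu}=\sum_\alpha\phi^\alpha_\mu\phi^\alpha_\nu$, the Ginzburg-Landau theory allowed by the symmetries is
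\begin{align}
\mathcal F={}&\tfrac12(\nabla_\nu\phi^\alpha_\mu)^2+\tfrac r2\tr M+\tfrac a8(\tr M)^2+\tfrac b4\tr M^2\nonumber\\
&+C_{\mu\nu\rho\sigma}\left(\tfrac\gamma2\nabla_\rho\phi^\alpha_\mu\nabla_\sigma\phi^\alpha_\nu+\tfrac h8M_{\mu\nu}M_{\rho\sigma}\right),
\qquad \nabla_\mu\phi^\alpha_\mu=0 .\label{field}
\end{align}
Here $C$ is the symmetric traceless tensor with cubic symmetry. The first line has $\mathrm O(N)\times\mathrm O(d)$ symmetry, and the second contains the two lattice anisotropies. The constraint ties the index $\mu$ to space, so $\mu$ takes $d$ values throughout.

Ref.~\cite{xu} found a stable fixed point of this theory at first order in $\epsilon=4-d$. That calculation gives no controlled result in $d=3$. It also leaves stability partly open, because $\gamma$ does not flow at that order. Higher orders in $\epsilon$ and $1/N$ were called for in Ref.~\cite{xu0}.

This work carries out both expansions. Section II reviews what is known and computes the polarization bubble on which both are based. Section III derives the two-loop equations, the critical $N$, and the flow $\gamma\sim e^{-\omega_\gamma l}$, where $e^l$ is the rescaling factor. Section IV gives the $1/N$ expansion. Its results in three dimensions are, up to $O(1/N^2)$,
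\begin{equation}
\eta=\frac{416}{45\pi^2N}\simeq\frac{0.937}N,\qquad
\frac1\nu=1+\frac{42016}{1215\pi^2N}\simeq1+\frac{3.504}N,\qquad
\omega_\gamma=\frac{153952}{25515\pi^2N}\simeq\frac{0.611}N .\label{main}
\end{equation}

\section{II, Constrained Field Theory}

\subsection{A, Brief Review of Previous Results}

For $N=1$ the first line of Eq.~\ref{field} is the dipolar ferromagnet of Aharony and Fisher \cite{af}. Its exponents are \cite{ba}
\begin{equation}
\eta=\frac{20}{867}\epsilon^2+O(\epsilon^3),\qquad
2\nu=1+\frac9{34}\epsilon+\frac{7013}{58956}\epsilon^2+O(\epsilon^3).\label{dipolar}
\end{equation}
This case has recently been studied at three loops \cite{kp}, by the functional renormalization group (RG) \cite{nakayama,kl}, and by Monte Carlo simulation \cite{mc}. Its fixed point is scale invariant but not conformal \cite{gnr}. Cubic gradient terms for a single vector order parameter were discussed in Refs.~\cite{bruce,nt}.

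For general $N$, Ref.~\cite{xu} reported a stable isotropic fixed point for $N\ge70$, with $1/\nu=2-\epsilon+158\epsilon/(7N)$ at large $N$. Related one-loop equations appeared earlier in Ref.~\cite{aharony}. We are not aware of any calculation beyond one loop at this fixed point. Ref.~\cite{pickles} treats uniaxial ordering, which belongs to a different class.

The crumpling transition of membranes is a close analogue, with longitudinal vector fields in place of transverse ones. It has been studied at large $N$ \cite{dg,pk,lr} and at two loops \cite{ddmt}. The decomposition of the bubble into helicity sectors used below is borrowed from that problem \cite{lr}.

\subsection{B, The Polarization Bubble}

The critical propagator is $G(q)=P(q)/q^2$, with $P(q)=1-qq/q^2$. We write $e$ and $n$ for unit vectors in momentum and real space, $L=ee$ and $T=1-L$. Angular averages are denoted by $\langle\cdots\rangle$.

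Let $\psi_\rho(x)$ be the Fourier transform of $q^{-2\rho}$. Differentiating $\psi_{\rho+m}$ a total of $2m$ times gives the transform
\begin{equation}
\frac{e^{\otimes2m}}{q^{2\rho}}\ \longrightarrow\ \psi_\rho(x)\sum_{j=0}^m
\frac{(-1)^{m-j}(d/2-\rho)_{m-j}}{2^j(\rho)_m}\,[\delta^jn^{2m-2j}].\label{ft}
\end{equation}
Here $(\rho)_m$ is the rising factorial, and the square bracket is the sum over distinct assignments of the indices. The same rule holds with $q$ and $x$ exchanged. In particular
\begin{equation}
G(x)=\psi_1(x)\,g(n),\qquad g=\tfrac12[1+(d-2)nn].\label{g}
\end{equation}

Let $S_d$ be the area of the unit sphere divided by $(2\pi)^d$. The scalar bubble, which is the transform of $\psi_1^2$, equals $8S_d\,p^{-\epsilon}/\chi$, with
\begin{equation}
\chi=\frac{16\,\Gamma(d-2)}{\Gamma(d/2)\Gamma(2-d/2)\Gamma(d/2-1)^2}.
\end{equation}
We have $\chi=32/\pi^2$ at $d=3$, $\chi\simeq8\epsilon(1-\epsilon/2)$ near $d=4$, and $\chi\simeq4(d-2)$ near $d=2$. Applying Eq.~\ref{ft} with $\rho=d-2$ to $G(x)\otimes G(x)$ gives the tensor bubble at momentum $pe$:
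\begin{align}
\Pi(p)&=\frac{2S_d}\chi\,p^{-\epsilon}K(e),\nonumber\\
K&=2-\frac\epsilon2(1\otimes L+L\otimes1)+\frac{d-2}{4(d-1)}
\left\{[\delta^2]-\epsilon[\delta e^2]+\epsilon(\epsilon+2)L\otimes L\right\}.\label{K}
\end{align}

We regard $K$ as an operator on $d\times d$ matrices, and write $\Tr$ for the trace of such operators. Symmetric matrices split into three sectors. Helicity 2 consists of the transverse traceless matrices and has dimension $(d+1)(d-2)/2$. Helicity 1 has one transverse and one longitudinal index and has dimension $d-1$. Helicity 0 has the orthonormal basis $T/\sqrt{d-1}$, $L$. The matrix elements are
\begin{align}
&K_2=\frac{5d-6}{2(d-1)},\qquad K_1=\frac{d^2-3d+3}{d-1},\nonumber\\
&K_T=\frac{d^2+7d-10}{4(d-1)},\qquad K_L=\frac{(d-2)(d+1)}4,\qquad
K_{TL}=\frac{(d-2)(d-3)}{4\sqrt{d-1}} .\label{Keig}
\end{align}
The helicity 0 block has determinant $(d-2)(2d-1)/2$.

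\section{III, Two-Loop $\epsilon$ Expansion}

\subsection{A, One-Loop Equations}

Let $X$ be the transposition of a matrix, and let $J$ map a matrix to its trace times the unit matrix, so that $[\delta^2]=1+X+J$. Let $1_N,X_N,J_N$ be the corresponding operators on spin indices. The isotropic vertex is
\begin{equation}
\lambda=J_NU+1_N\Ut+X_N\Ut X,\qquad U=aJ+b(1+X),\qquad \Ut=a+b(J+X).
\end{equation}
An invariant operator is fixed by its eigenvalues on the trace ($0$), symmetric traceless ($S$) and antisymmetric ($A$) matrices. These are
\[
(U_0,U_S,U_A)=(da+2b,\ 2b,\ 0),\qquad(\Ut_0,\Ut_S,\Ut_A)=(a+(d+1)b,\ a+b,\ a-b).
\]
In this section a factor $S_d$ is absorbed into the quartic couplings.

We need two identities. First, for any $Q$ commuting with $X$,
\begin{equation}
\tfrac12\lambda Q\lambda=J_N\left(\tfrac N2UQU+UQ\Ut+\Ut QU\right)+1_N\Ut Q\Ut+X_N\Ut Q\Ut X .\label{lql}
\end{equation}
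Second, an invariant term $J_NF+1_NH+X_NHX$, summed over the three channels, is a vertex with couplings
\begin{equation}
\mathcal C_a=\frac{F_0-F_S}d+H_S+H_A,\qquad
\mathcal C_b=\frac{F_S+H_S-H_A}2+\frac{H_0-H_S}d .\label{cross}
\end{equation}
This follows by expanding $F$ and $H$ in $1,X,J$, which crossing permutes.

The one-loop flow is $d\lambda/dl=\epsilon\lambda-\frac12\sum_3\lambda\Omega\lambda$. The sum runs over the channels, and $\Omega=\langle T\otimes T\rangle$ has eigenvalues
\begin{equation}
\Omega_0=\frac{d-1}d,\qquad\Omega_S=\frac{d^2-2}{d(d+2)},\qquad\Omega_A=\frac{d-2}d .
\end{equation}
The one-loop term is therefore Eq.~\ref{cross} with
\begin{equation}
F^{(1)}_i=\Omega_iU_i\left(\tfrac N2U_i+2\Ut_i\right),\qquad H^{(1)}_i=\Omega_i\Ut_i^2 .\label{one}
\end{equation}

At $d=4$ this result differs from Ref.~\cite{xu}, and the difference can be located. That work uses the interaction
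\[
u\sum_\mu(\bm\phi_\mu^2)^2+v\sum_{\mu<\nu}\bm\phi_\mu^2\bm\phi_\nu^2+w\sum_{\mu<\nu}(\bm\phi_\mu\cdot\bm\phi_\nu)^2 ,
\]
which matches ours for $2u=v+w$, $a=8v$, $b=4w$. Its equations for $v$ and $w$ contain $-16(A+6B)uw$ and $-32Auw$, with $A=5/8$ and $B=1/24$.

Now contract $(\bm\phi_x^2)^2$ with $(\bm\phi_\mu\cdot\bm\phi_\nu)^2$. The angular average vanishes unless the two internal legs of the second vertex carry the same index, say $\mu$. The first vertex supplies $\bm\phi_x^2\delta^{\alpha\beta}+2\phi_x^\alpha\phi_x^\beta$. Every such graph is thus proportional to $\bm\phi_x^2\bm\phi_\nu^2+2(\bm\phi_x\cdot\bm\phi_\nu)^2$, and the two coefficients must be in the ratio $1:2$. They should read $-16(A+2B)uw$ and $-32(A+2B)uw$. With this change the equations of Ref.~\cite{xu} agree with Eq.~\ref{one}. The change has no effect at $N=1$, where only $v+w$ matters, or at $N=\infty$.

\subsection{B, Two-Loop Equations}

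The field is renormalized by the sunset diagram. In real space at $d=4$ it is proportional to $-\psi_1^3(p_1\,g\,\tr g^2+p_2\,g^3)$, where contraction of the two vertices gives
\begin{equation}
p_1=\tfrac12(a+2b)^2+\tfrac12(N-1)(a^2+2b^2),\qquad p_2=(a+2b)^2+(N-1)(2ab+b^2).
\end{equation}
We use $\psi_1=1/(4\pi^2x^2)$ and $S_4=1/(8\pi^2)$, and expand $e^{ik\cdot x}$ to second order. The inverse propagator then changes at the rate
\begin{equation}
d\Sigma(k)/dl=\left\langle(k\cdot n)^2\,(p_1\,g\,\tr g^2+p_2\,g^3)\right\rangle .\label{sunset}
\end{equation}
Here $g=\frac12+nn$, $\tr g^2=3$ and $g^3=\frac18+\frac{13}4nn$. The transverse part gives
\begin{equation}
\eta=\frac{p_1}2+\frac{p_2}6=\frac{(3N+2)a^2+(4N+16)ab+(8N+12)b^2}{12}.\label{eta2}
\end{equation}

For the vertex, the overall counterterm does not depend on the infrared regulator \cite{vladimirov}. We set the external momenta to zero and restrict the outer loop momentum to $p>1$. The one-loop integral is then exactly $\Omega/\epsilon$. We subtract all of it, keeping the $d$ dependence of $\Omega$ and of all index contractions. In this scheme the chain diagrams factorize and give only double poles.

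The other two-loop diagram contains the bubble, which by Eq.~\ref{K} is $\Pi/S_d=p^{-\epsilon}[\Omega/\epsilon+E+O(\epsilon)]$, with
\begin{equation}
E=\tfrac38-\tfrac1{288}[\delta^2]-\tfrac18(1\otimes L+L\otimes1)-\tfrac1{24}[\delta e^2]+\tfrac1{12}L\otimes L .
\end{equation}
Its integral is $\Omega\otimes\Omega/(2\epsilon^2)+\langle T\otimes T\otimes E\rangle/(2\epsilon)$. The double poles are those generated by iterating the one-loop flow. Twice the residue of the simple pole enters the RG equation. The diagram has six orderings of the external legs and symmetry factor $1/2$, so
\begin{equation}
\frac{d\lambda}{dl}=(\epsilon-2\eta)\lambda-\frac12\sum_3\lambda\Omega\lambda+2\sum_3\lambda\hat Z,\qquad
Z=\tfrac12\lambda E\lambda,\qquad
\hat Z_{mn,kl}=\langle T_{mm'}T_{nn'}Z_{m'k,n'l}\rangle .\label{flow}
\end{equation}
The last term may be evaluated at $d=4$.

The eigenvalues of $E$ are $53/144$ at helicity 2 and $23/144$ at helicity 1. On antisymmetric matrices they are $3/8$ (transverse) and $1/4$ (mixed), each with multiplicity three. As a bilinear form, $E(T,T)=103/96$, $E(1,T)=15/16$ and $E(1,1)=3/4$.

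Write $Z=J_NZ_1+1_NZ_2+X_NZ_3$ according to Eq.~\ref{lql}. Each $Z_k$ equals $sE$ at helicities 1 and 2, and $s'E$ on antisymmetric matrices. Define $j$ by $Z_k(T,T)=\frac{103}{96}s+\frac9{16}j$. From $UT=2bT+3a$ and $\Ut T=(a+b)T+3b$ we find
\begin{align}
Z_1:&\quad s=2Nb^2+4b(a+b),\quad s'=0,\quad j=N(6a^2+10ab)+10a^2+34ab+20b^2,\nonumber\\
Z_{2,3}:&\quad s=(a+b)^2,\quad s'=\pm(a-b)^2,\quad j=10ab+22b^2 .
\end{align}
The invariant operator $\hat Z_k$ is fixed by three traces:
\begin{align}
\Tr J\hat Z_k&=\Tr(T\otimes1)Z_k=\tfrac{39}{16}s+\tfrac32s'+\tfrac3{16}j,\nonumber\\
\Tr\hat Z_k&=Z_k(T,T)=\tfrac{103}{96}s+\tfrac9{16}j,\nonumber\\
\Tr X\hat Z_k&=\Tr(T\otimes T)XZ_k=\tfrac{211}{96}s-\tfrac98s'+\tfrac3{16}j .
\end{align}
The sectors $0,S,A$ have dimensions $1,9,6$. Hence
\begin{equation}
\hat Z_{k,0}=\frac{39s+24s'+3j}{64},\qquad
\hat Z_{k,S}=\frac{197s-180s'+63j}{1728},\qquad
\hat Z_{k,A}=\frac{3s'-3s+j}{32}.
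\end{equation}

Crossing exchanges $J_N$ and $1_N$, so $\hat Z=1_N\hat Z_1+J_N\hat Z_2+X_N\hat Z_3$. With $Y=\hat Z_1+X\hat Z_3$, the product $\lambda\hat Z$ has the form assumed in Eq.~\ref{cross}, with
\begin{equation}
F^{(2)}_i=U_i(Y_i+N\hat Z_{2,i})+2\Ut_i\hat Z_{2,i}\quad(i=0,S),\qquad H^{(2)}_i=\Ut_iY_i .\label{two}
\end{equation}
The ingredients, listed by their coefficients of $(a^2,ab,b^2)$, are
\begin{align}
64\,\hat Z_{2,0}&=(63,60,129),& 64\,Y_0&=N(18,30,78)+(45,414,297),\nonumber\\
1728\,\hat Z_{2,S}&=(17,1384,1403),& 1728\,Y_S&=N(378,630,394)+(1007,3594,3811),\nonumber\\
&& 32\,Y_A&=N(6,10,-6)+(16,12,-8).
\end{align}
Inserting Eqs.~\ref{one}, \ref{eta2} and \ref{two} into Eq.~\ref{flow} gives the two-loop RG equations
\begin{align}
\frac{da}{dl}={}&\epsilon a-\frac{(18N+31)a^2+(18N+94)ab+(N+51)b^2}{12}\nonumber\\
&+\epsilon\,\frac{(72N+49)a^2+(18N+286)ab+(57-5N)b^2}{144}\nonumber\\
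&+\frac1{864}\big[(2457N+3640)a^3+(3974N+17725)a^2b\nonumber\\
&\qquad\quad+(4805N+20806)ab^2+(2614N+14353)b^3\big],\nonumber\\[4pt]
\frac{db}{dl}={}&\epsilon b-\frac{a^2+46ab+(7N+69)b^2}{12}
+\epsilon\,\frac{-5a^2+70ab+(13N+183)b^2}{144}\nonumber\\
&+\frac1{1728}\big[(108N+281)a^3+(1834N+15383)a^2b\nonumber\\
&\qquad\quad+(7330N+44891)ab^2+(6428N+28493)b^3\big].\label{RG}
\end{align}
The mass is renormalized by the same diagrams, with the vertex carrying two external legs replaced by a mass insertion. This gives $1/\nu=2-\eta-\Omega_0(NU_0/2+\Ut_0)+Y_0+N\hat Z_{2,0}$, or
\begin{align}
\frac1\nu={}&2-\eta-\frac{d-1}d\left[\left(\frac{Nd}2+1\right)a+(N+d+1)b\right]\nonumber\\
&+\frac{(81N+45)a^2+(90N+414)ab+(207N+297)b^2}{64}.\label{nu2}
\end{align}
At a fixed point, Eqs.~\ref{eta2} and \ref{nu2} give the exponents through order $\epsilon^2$ for any $N$.

For $N=1$ the theory depends only on $\bar\lambda=a+2b$. Indeed Eq.~\ref{RG} reduces to
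\[
\frac{d\bar\lambda}{dl}=\epsilon\bar\lambda-\left(\frac{17}4-\frac{37\epsilon}{48}\right)\bar\lambda^2+\frac{1081}{144}\bar\lambda^3 .
\]
Its fixed point is $\bar\lambda=\frac{4\epsilon}{17}(1+\frac{6211}{10404}\epsilon)$, and both exponents of Eq.~\ref{dipolar} are reproduced.

\subsection{C, Stable Fixed Point and Critical $N$}

Put $t=a/b$. At one loop Eq.~\ref{RG} gives
\begin{equation}
\frac{dt}{dl}=-\frac b{12}(2t+1)(9t+1)\,[N-\mathcal N(t)],\qquad
\mathcal N(t)=\frac{t^3+15t^2-25t-51}{(2t+1)(9t+1)} .\label{tflow}
\end{equation}
The fixed points are located at $\mathcal N(t)=N$ and $b=12\epsilon/(7N+69+46t+t^2)$. The two isotropic perturbations decay with exponents $\epsilon$ and $-\frac b{12}(2t+1)(9t+1)\mathcal N'(t)$.

On the interval $-1/2<t<-1/9$, the function $\mathcal N$ tends to $+\infty$ at both ends. Its derivative has the sign of
\[
9t^4+11t^3+309t^2+933t+268 ,
\]
which is increasing there and vanishes at $t_c=-0.321106$. The minimum is $\mathcal N(t_c)=61.311$. For every larger $N$ there is exactly one fixed point with $t_c<t<-1/9$, and both of its exponents are positive. This is the stable fixed point of Ref.~\cite{xu}. It exists at one loop for $N\ge62$, rather than $N\ge70$.

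At $N_c$ the equation $dt/dl=0$ has a double root. The shift of $t_c$ therefore drops out at the next order, and the new terms of Eq.~\ref{RG} can be evaluated at $t=t_c$, $N=61.311$ and $b=0.0248185\,\epsilon$. The condition $b^{-1}dt/dl=0$ becomes
\[
0.056350\,\delta N+0.49839\,\epsilon+161.608\,b=0 ,
\]
so that
\begin{equation}
N_c=61.31-80.02\,\epsilon+O(\epsilon^2).\label{Nc}
\end{equation}

At large $N$ the stable fixed point is $NU_0=2\epsilon/\Omega_0$, $NU_S=2\epsilon/\Omega_S$. That is, $Na=-\frac4{21}\epsilon-\frac{55}{441}\epsilon^2$ and $Nb=\frac{12}7\epsilon+\frac{13}{49}\epsilon^2$. The $1/N$ correction to $NU_0$, which is needed in Eq.~\ref{nu2}, follows from $dU_0/dl=0$. Through order $\epsilon^2/N$ we obtain
\begin{equation}
\eta=\frac{820\,\epsilon^2}{441N},\qquad
\frac1\nu=2-\epsilon+\frac1N\left(\frac{1004}{49}\epsilon-\frac{80867}{3087}\epsilon^2\right).\label{epsN}
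\end{equation}
The coefficient $1004/49$ replaces the value $158/7$ of Ref.~\cite{xu}.

\subsection{D, Cubic Anisotropy}

We now linearize in $h$ and $\gamma$ about this fixed point. Both belong to the spin 4 representation of O($d$), so they do not mix with $a$, $b$ or $r$. By Schur's lemma we may replace $C$ by $z^{\otimes4}$, where $z$ is a complex null vector. Coefficients are read off by contracting with a second null vector $\zb$, normalized by $z\cdot\zb=1$. Write $z_n=z\cdot n$ and $y=z_n\zb_n$, and likewise with $e$ in place of $n$. The averages we need are
\begin{equation}
\langle y^m\rangle=\frac{m!}{d(d+2)\cdots(d+2m-2)} .\label{mom}
\end{equation}
The propagator changes by $\delta G=-\gamma\,(Pz)(Pz)\,z_e^2/q^2$. Eq.~\ref{ft} converts this into
\begin{equation}
\delta g=-\gamma\,\frac{d(d-2)}{48}\left[z_n^4-2z_n^3(zn+nz)-(d+2)z_n^4\,nn\right].\label{dg}
\end{equation}

At $d=4$ the one-loop kernel changes by $\delta\Omega=2\gamma\langle y^2(1-y)^2\rangle z^{\otimes4}=\gamma z^{\otimes4}/15$. The tensor $z^{\otimes4}$ is invariant under crossing and acts only in the sector $S$. The flow of $h$ therefore follows by varying $F^{(1)}_S+2H^{(1)}_S$ with $\delta U_S=\delta\Ut_S=h$ and $\delta\Omega_S=\gamma/15$:
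\begin{align}
\frac{dh}{dl}&=-\omega_hh-\frac2{15}\left[(a+2b)^2+(N-1)b^2\right]\gamma,\nonumber\\
\omega_h&=\frac76[3a+(N+5)b]-\epsilon=\frac b{12}(7N+1-4t-t^2).\label{hflow}
\end{align}
On the stable branch $\omega_h>0$.

For the flow of $\gamma$ we vary the sunset diagram, set $k=\zb$, and contract both indices with $\zb$. Varying a vertex gives
\[
(N+2)(a+2b)\,h\,\langle\zb_n^2(\zb gz)(zg^2z)\rangle=(N+2)(a+2b)\,h\,\langle y^2+2y^3\rangle=\tfrac7{48}(N+2)(a+2b)\,h .
\]
Varying the propagators in Eq.~\ref{sunset} with Eq.~\ref{dg} gives
\begin{align*}
\langle\zb_n^2\;\zb\,\delta(g\,\tr g^2)\,\zb\rangle&=\gamma\langle2y^3+7y^4\rangle=\tfrac3{20}\gamma,\\
\langle\zb_n^2\;\zb\,\delta(g^3)\,\zb\rangle&=\gamma\langle\tfrac{13}6y^3+\tfrac{97}{12}y^4\rangle=\tfrac{27}{160}\gamma .
\end{align*}
After subtracting $\eta\gamma$ for the rescaling of the field,
\begin{equation}
\frac{d\gamma}{dl}=-\left(\frac{7p_1}{20}-\frac{p_2}{480}\right)\gamma+\frac7{48}(N+2)(a+2b)\,h .\label{gflow}
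\end{equation}

The system of Eqs.~\ref{hflow} and \ref{gflow} has one exponent $\omega_h$ of order $\epsilon$. The other is of order $\epsilon^2$, and the mixing with $h$ contributes to it:
\begin{equation}
\omega_\gamma=\frac{7p_1}{20}-\frac{p_2}{480}
+\frac{7(N+2)(a+2b)\left[(a+2b)^2+(N-1)b^2\right]}{360\,\omega_h}+O(\epsilon^3).\label{wg}
\end{equation}
Since $p_1>0$ and $2p_1-p_2=(N-1)(a-b)^2\ge0$, the first two terms have a positive sum. The last term is positive because $t>-1/2$. Hence $\omega_\gamma>0$ for every $N>N_c$, and the fixed point is stable against all four couplings $a,b,h,\gamma$. At large $N$,
\begin{equation}
\omega_\gamma=\frac{5359\,\epsilon^2}{4410\,N}.\label{wgN}
\end{equation}

\section{IV, $1/N$ Expansion for $2<d<4$}

\subsection{A, The Large-$N$ Critical Point}

We follow the standard method for vector models \cite{ma,vph,prv}. For positive $U$ the quartic term is equivalent to $\frac12\sigma U^{-1}\sigma+\frac i2\sigma_{\mu\nu}M_{\mu\nu}$, where $\sigma$ is a symmetric matrix field. At $N=\infty$ the inverse propagator of $\sigma$ is $U^{-1}+N\Pi/2$. For $d<4$ the bubble dominates at small $p$, and the propagator becomes
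\begin{equation}
D(p)=\frac\chi{NS_d}\,p^\epsilon R(e),
\end{equation}
where $R$ is the inverse of $K$ on symmetric matrices and vanishes on antisymmetric ones. Thus $\sigma$ has dimension 2. The quartic couplings $a,b,h$ enter only through terms quadratic in $\sigma$, and are irrelevant with exponent $4-d$.

The O($N$) singlet operators at $N=\infty$ are products of $\sigma$, its derivatives, and bilinears in $\phi$ with $j\ge1$ derivatives, which have dimension $d-2+j$. Inversion symmetry forbids an odd total number of derivatives. Terms $\sigma\phi\phi$ are removed by a linear redefinition of $\sigma$, and the isotropic gradient term by rescaling $\phi$. Only two cubic invariants of dimension at most $d$ remain. One is $\tr\sigma$, which couples to $r$ after a shift of $\sigma$. The other is the $\gamma$ term, of dimension exactly $d$. Stability at large $N$ is therefore decided by the sign of $\omega_\gamma$ at order $1/N$.

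Inverting Eq.~\ref{Keig}, $R$ is the sum of three parts: $R_2=1/K_2$ times the projector on transverse symmetric matrices, $R_1=1/K_1$ times the projector on helicity 1, and
\[
R_tT_{\mu\nu}T_{\rho\sigma}+R_m(T_{\mu\nu}L_{\rho\sigma}+L_{\mu\nu}T_{\rho\sigma})+R_lL_{\mu\nu}L_{\rho\sigma},
\]
where
\begin{equation}
R_t=-\frac{(3d-5)(d-2)}{2(d-1)(2d-1)(5d-6)},\quad
R_m=-\frac{d-3}{2(d-1)(2d-1)},\quad
R_l=\frac{d^2+7d-10}{2(d-1)(d-2)(2d-1)} .
\end{equation}
For symmetric matrices $A$ and $B$, with $A_L=eAe$, we define
\begin{align}
\Phi(A,B)&=\Tr R(A\otimes B)\nonumber\\
&=c_1\tr A\,\tr B+c_2\tr AB+c_3(A_L\tr B+B_L\tr A)+c_4\,eABe+c_5A_LB_L .\label{Phi}
\end{align}
The coefficients are
\begin{align*}
&c_1=R_2/2,\qquad c_2=R_2/2+R_t,\qquad c_3=(R_1-R_2)/2,\\
&c_4=R_1-R_2+2R_m-2R_t,\qquad c_5=R_2-2R_1+R_t-2R_m+R_l .
\end{align*}
At $d=3$ they are $(c_1,\dots,c_5)=(10,9,5,12,4)/45$.

The self-energy at order $1/N$ is $\Sigma_{\mu\nu}(k)=\int_pD_{\mu\rho,\nu\sigma}(p)G_{\rho\sigma}(p+k)$. Its logarithmic divergence gives
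\begin{equation}
\eta=\frac\chi N\eta_1,\qquad \eta_1k^2=\frac1{d-1}\left\langle\Phi(P(k),G(e+k))\right\rangle_2 .\label{etadef}
\end{equation}
A subscript $j$ on an average selects the term of order $k^j$.

Next add to the inverse propagator a small polynomial $V(k)$ of degree $j$, belonging to one representation of O($d$). Then $\delta G=-GVG$, the bubble changes by $\delta K$, and $\delta R=-R\,\delta K\,R$. These variations produce the one-loop vertex correction and the two-loop diagram with two $\sigma$ lines. Together they multiply $V$ by $1-(\chi/N)(I_1+I_2)\ln\Lambda$. For any $A$ transverse to $k$,
\begin{equation}
I_1\,\tr AV=-\left\langle\Phi(A,\delta G(e+k))\right\rangle_j,\qquad
I_2\,\tr AV=\left\langle\Tr R\,\delta K\,R\,[A\otimes G(e+k)]\right\rangle_j .\label{I}
\end{equation}
The coefficient of $V$ thus has scaling dimension $2-j-(\chi/N)(\eta_1+I_1+I_2)$. For $V=1$ this is the dimension of $\tr\sigma$, which equals $d-1/\nu$. For $V=zz\,(z\cdot k)^2$ it is $-\omega_\gamma$.

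Power divergences are removed by continuation in $d$. For $V=1$ this includes the region where the line carrying the insertion is soft, which gives terms $\Lambda^{\epsilon-m}$ with $m=0,1,\dots$. The term $m=1$ could become a logarithm at $d=3$, but it is odd in $e$ and averages to zero. The same is true of the box subdiagram with four $\phi$ legs. Hence there are no additional logarithms in three dimensions.

\subsection{B, The Exponents $\eta$ and $\nu$}

Let $q=e+k$, and let $\theta$ be the angle between $k$ and $e$. The invariants in Eq.~\ref{Phi} are
\begin{align*}
eP(k)e&=\sin^2\theta,& \tr P(k)P(q)&=d-1-\sin^2\theta/q^2,\\
eP(q)e&=k^2\sin^2\theta/q^2,& eP(k)P(q)e&=(k\cos\theta+k^2)\sin^2\theta/q^2 .
\end{align*}
We expand Eq.~\ref{etadef} to order $k^2$ and use $\langle\cos^2\theta\rangle=1/d$ and $\langle\cos^4\theta\rangle=3/[d(d+2)]$. The result is
\begin{align}
d(d+2)\,\eta_1&=\epsilon\,[(d-1)(d+2)c_1+d\,c_2]+4(d-1)c_3+(d-2)c_4+(d+1)c_5\nonumber\\
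&=\frac{(d+1)(d-2)(6+2d-d^2)}{5d-6}+\frac{(d-1)(d-6)}{d^2-3d+3}
-\frac{d^4-5d^3-18d^2+44d-16}{2(d-1)(d-2)(2d-1)} .\label{eta1}
\end{align}

For $\nu$ we take $V=1$, so that $\delta G=-P/q^4$. By Eq.~\ref{ft} its transform is $-\psi_2(3-\epsilon\,nn)/4$. The transform of $\psi_1\psi_2$ is $-(d-3)/p^2$ times the scalar bubble. A second use of Eq.~\ref{ft}, with $\rho=d-3$, gives on symmetric matrices
\begin{equation}
\delta K=5d-14+\frac{(2d-5)(d-6)}2(1\otimes L+L\otimes1)
+\frac{d-4}4\left\{[\delta^2]+(d-6)[\delta e^2]+(d-6)(d-8)L\otimes L\right\}.
\end{equation}
Its matrix elements are
\begin{align*}
&\delta K_2=\frac{11d-32}2,\qquad\delta K_1=\frac{3d^2-16d+22}2,\qquad\delta K_T=\frac{(d-3)(d+20)}4,\\
&\delta K_L=\frac{(d-4)(d^2-1)}4,\qquad\delta K_{TL}=\frac{\sqrt{d-1}\,(d-4)(d-5)}4 .
\end{align*}
With $A=1$, Eq.~\ref{I} reads
\[
m_1\equiv I_1+I_2=\frac1d\,\Tr(R+R\,\delta K\,R)(1\otimes T).
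\]
Projected on symmetric matrices, $1\otimes T$ equals 1 on helicity 2 and on $T$, $1/2$ on helicity 1, and 0 on $L$. Helicities 2, 1 and 0 contribute, in this order,
\begin{align}
d\,m_1={}&\frac{(d^2-1)(d-2)(11d^2-38d+26)}{(5d-6)^2}
+\frac{(d-1)^2(3d^3-17d^2+32d-16)}{4(d^2-3d+3)^2}\nonumber\\
&+\frac{(d+1)(4d^2-11d+2)}{2(2d-1)^2}.\label{m1}
\end{align}
For all $2<d<4$ we therefore have
\begin{equation}
\eta=\frac\chi N\,\eta_1+O(N^{-2}),\qquad
\frac1\nu=d-2+\frac\chi N(\eta_1+m_1)+O(N^{-2}).\label{largeN}
\end{equation}
At $d=3$, $\eta_1=13/45$ and $m_1=962/1215$. These give the first two results in Eq.~\ref{main}.

\subsection{C, Cubic Anisotropy in Three Dimensions}

In Eq.~\ref{I} we now take $V=zz\,(z\cdot k)^2$, $A=\zb\zb$ and $k=\tau\zb$. This $A$ is transverse to $k$, and $\tr AV=\tau^2$.

The coefficient of $\tau^2$ is unchanged when $z$ and $\zb$ are rescaled inversely, so in $I_1$ we may put $\zb_e=1$ and $z_e=y$. With $q=e+\tau\zb$ we have $\delta G=-\xi^2\zeta\zeta$, where $\xi=(y+\tau)/(1+2\tau)$ and $\zeta=z-\xi q$. The invariants are
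\[
\zb\cdot\zeta=1-\xi,\qquad\zeta\cdot\zeta=-(1+2\tau)\xi^2,\qquad e\cdot\zeta=y-(1+\tau)\xi .
\]
Writing $f=y(1-y)$ and using Eq.~\ref{mom},
\begin{align}
I_1&=\left\langle c_2(1-14f+40f^2)-6c_3\,y^2(1-2y)^2+c_4(8f^2-2f)+c_5f^2\right\rangle\nonumber\\
&=\frac{(d-2)\left[(d-4)c_2-12c_3/(d+4)-2c_4\right]+2c_5}{(d+2)(d+6)} .\label{I1}
\end{align}
At $d=3$ this is $I_1=-47/2835$.

For $I_2$ we need the coefficient of $\tau^2$ in $G(e+\tau\zb)$, which is
\begin{equation}
\Theta=4\zb_e^2-12\zb_e^2\,ee+4\zb_e(e\zb+\zb e)-\zb\zb .
\end{equation}
Define vectors $W^{\mu\nu}$ with components $W^{\mu\nu}_\sigma=R_{\mu\nu,\rho\sigma}\zb_\rho$. Then
\begin{equation}
I_2=\langle\delta K_{\mu\nu,\rho\sigma}\,\mathcal Y_{\mu\nu,\rho\sigma}\rangle,\qquad
\mathcal Y_{\mu\nu,\rho\sigma}=W^{\mu\nu}\cdot\Theta\,W^{\rho\sigma}.\label{I2}
\end{equation}

In three dimensions the radial Fourier integral of an even function of $n$ divided by $x^2$ is proportional to $\delta(n\cdot e)$. Hence $K$ is the average of $2g\otimes2g$ over the great circle $n\perp e$, and the same holds for its variation. Eq.~\ref{I2} becomes an average over orthonormal frames $(n,\ e\times n,\ e)$, whose axes we label $1,2,3$. In this frame Eqs.~\ref{g} and \ref{dg} give, per unit $\gamma$,
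\[
2g=\mathrm{diag}(2,1,1),\qquad2\delta g_{11}=z_1^4,\qquad2\delta g_{ii}=-z_1^4/8,\qquad2\delta g_{1i}=z_1^3z_i/4\qquad(i=2,3),
\]
and $\delta g_{23}=0$. With $\mathcal M_{\mu\rho}=2\mathcal Y_{\mu1,\rho1}+\mathcal Y_{\mu2,\rho2}+\mathcal Y_{\mu3,\rho3}$ we get
\begin{equation}
I_2=2\left\langle z_1^4\left(\mathcal M_{11}-\frac{\mathcal M_{22}+\mathcal M_{33}}8\right)
+\frac{z_1^3z_2\mathcal M_{12}+z_1^3z_3\mathcal M_{13}}2\right\rangle .\label{I2b}
\end{equation}
At $d=3$, $45(R_2,R_1,R_t,R_m,R_l)=(20,30,-1,0,45)$, so that
\begin{align*}
45W^{11}&=(19\zb_1,-\zb_2,0),&45W^{22}&=(-\zb_1,19\zb_2,0),&45W^{33}&=(0,0,45\zb_3),\\
45W^{12}&=10(\zb_2,\zb_1,0),&45W^{13}&=15(\zb_3,0,\zb_1),&45W^{23}&=15(0,\zb_3,\zb_2).
\end{align*}

Put $x_\mu=\zb_\mu^2$, so that $x_1+x_2+x_3=0$. The frame averages follow by averaging first over rotations about axis 1, and then using $\langle y^3\rangle=18/315$ and $\langle y^4\rangle=8/315$. For $\{i,j\}=\{2,3\}$,
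\begin{align*}
315\,\langle z_1^4\,(x_1^2,\ x_1x_i,\ x_i^2,\ x_2x_3)\rangle&=(8,\ -4,\ 3,\ 1),\\
315\,\langle z_1^3z_i\,\zb_1\zb_i\,(x_1,\ x_i,\ x_j)\rangle&=(5,\ -15/4,\ -5/4).
\end{align*}
Table~\ref{tab} lists all components that enter Eq.~\ref{I2b}.

\begin{table}[h]
\begin{tabular}{c|c|c|r}
\hline\hline
$\mu\nu,\rho\sigma$ & $45^2\,\mathcal Y_{\mu\nu,\rho\sigma}$ & weight & $315\times$ average\\
\hline
$11,11$ & $4x_3(361x_1+x_2)-(19x_1-x_2)^2$ & $z_1^4$ & $-8815$\\
$22,22$ & $4x_3(x_1+361x_2)-(19x_2-x_1)^2$ & $z_1^4$ & $185$\\
$33,33$ & $-2025x_3^2$ & $z_1^4$ & $-6075$\\
$12,12$ & $-400(x_3^2+x_1x_2)$ & $z_1^4$ & $400$\\
$13,13$ & $-900x_2x_3$ & $z_1^4$ & $-900$\\
$23,23$ & $-900x_1x_3$ & $z_1^4$ & $3600$\\
$11,12$ & $20\zb_1\zb_2(36x_3-19x_1+x_2)$ & $z_1^3z_2$ & $-2875$\\
$12,22$ & $20\zb_1\zb_2(36x_3+x_1-19x_2)$ & $z_1^3z_2$ & $625$\\
$13,23$ & $900\zb_1\zb_2x_3$ & $z_1^3z_2$ & $-1125$\\
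$11,13$ & $30\zb_1\zb_3(38x_3+19x_1-x_2)$ & $z_1^3z_3$ & $-2775/2$\\
$12,23$ & $-600\zb_1\zb_3x_1$ & $z_1^3z_3$ & $-3000$\\
$13,33$ & $1350\zb_1\zb_3x_3$ & $z_1^3z_3$ & $-10125/2$\\
\hline\hline
\end{tabular}
\caption{Components of $\mathcal Y$ at $d=3$. The last column is $315$ times the frame average of the product of the two middle columns.}\label{tab}
\end{table}

In the units of the table, the weighted averages of $\mathcal M_{11},\mathcal M_{22},\mathcal M_{33},\mathcal M_{12},\mathcal M_{13}$ are $-18130$, $4585$, $-4275$, $-6250$ and $-21675/2$. Therefore
\[
I_2=-\frac{53425}{315\cdot45^2}=-\frac{2137}{25515},
\]
and
\begin{equation}
\omega_\gamma=\frac{32}{\pi^2N}\left(\frac{13}{45}-\frac{47}{2835}-\frac{2137}{25515}\right)
=\frac{153952}{25515\,\pi^2N}>0 .
\end{equation}
This completes Eq.~\ref{main}. For large finite $N$ in three dimensions, $r$ is the only relevant perturbation compatible with the constraint and with the spin and lattice symmetries, and no marginal one remains.

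\subsection{D, Comparison of the Two Expansions}

Near $d=4$, Eqs.~\ref{eta1} and \ref{m1} give
\[
\eta_1=\frac{205}{882}\epsilon+O(\epsilon^2),\qquad m_1=\frac{251}{98}-\frac{6109}{2744}\epsilon+O(\epsilon^2).
\]
Inserted in Eq.~\ref{largeN}, these reproduce all three coefficients of Eq.~\ref{epsN}. In particular they confirm the corrected one-loop value $1004/49$.

For the anisotropy, $c_2=4/21+O(\epsilon)$ and $(c_3,c_4,c_5)\simeq\epsilon\,(15/2,17,-6)/98$. Eq.~\ref{I1} then gives $I_1\simeq-839\epsilon/35280$. There are two contributions to $I_2$ at order $\epsilon$. The $O(\epsilon)$ part of $R$, contracted with $\delta K=\frac4{15}z^{\otimes4}$, gives $11\epsilon/735$. For the leading part $R=\frac37-\frac1{42}J$ one can move the Fourier transform from $\delta K$ onto $\Theta$. This turns $\Theta$ into $\epsilon(\zb\zb/6-\zb_n^2g)$ and gives $-253\epsilon/3528$. The total is $\eta_1+I_1+I_2\simeq5359\epsilon/35280$, in agreement with Eq.~\ref{wgN}.

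A further test is available at $d=2$. There the constraint is solved by $\phi^\alpha_\mu=\varepsilon_{\mu\nu}\nabla_\nu r^\alpha$, and the isotropic theory describes the crumpling of a membrane embedded in $N$ dimensions. Eq.~\ref{eta1} gives $\eta_1\simeq1/[2(d-2)]$, so that $\eta\to2/N$. This is the known crumpling exponent \cite{dg,pk}.

\section{V, Summaries and Discussions}

We have extended the theory of the Coulomb to staggered transition of O($N$) spin-ice to two loops for all $N$, and to order $1/N$ for all $2<d<4$. For large $N$ the three-dimensional transition is governed by a stable fixed point with emergent rotation symmetry and the exponents of Eq.~\ref{main}. The constraint changes these exponents already at order $1/N$. Without it, the $\mathrm O(N)\times\mathrm O(3)$ model has $\eta=16/(3\pi^2N)$ and $1/\nu=1+64/(3\pi^2N)$ \cite{prv}.

Because $\omega_\gamma>0$, the dependence of the exponents on a small $\gamma$ found in Ref.~\cite{xu} is a crossover effect. The crossover is very slow, since $\gamma$ decays with the power $0.611/N$ of the length scale. A finite lattice should therefore show effective exponents that depend on $\gamma$. We also note that $\phi$ is a conserved vector whose dimension $(d-2+\eta)/2$ differs from $d-1$. By the argument of Ref.~\cite{gnr} the fixed point is not conformal, and the $1/N$ expansion gives controlled access to such a theory directly in $d=3$.

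Our results are perturbative statements about the field theory in Eq.~\ref{field}, and stability refers to small perturbations. They apply to lattice models in the basin of the fixed point, which has $b>0$ and favors perpendicular spins on different axes. We have not re-examined the anisotropic fixed points or the spin-plaquette model of Ref.~\cite{xu}. The value of $N_c$ in three dimensions also remains open. Eq.~\ref{Nc} shows that the threshold falls rapidly below $d=4$, but at $\epsilon=1$ the second term exceeds the first, so higher orders or a nonperturbative method will be needed to locate it.

\end{document}
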